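# Optimal turning rates for persistent search in confined domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how often a velocity-jump searcher of speed $v$ should turn to find a target of radius $r$ in a disk of radius $R$ whose boundary scatters it uniformly. We first prove a small-target formula for the mean first passage time (MFPT) at any fixed interior target position. Its error bound holds for all turning rates, from ballistic to diffusive motion. For targets inside a critical eccentricity, the optimal rate is
$$\lambda_{\rm opt}\sim v\sqrt{\frac{2\pi\kappa}{3rR\ln(R/r)}},\qquad \kappa=1+\frac2\pi-\sqrt2,$$
and the minimal MFPT is asymptotic to $\pi R^2/(2vr)$. This corrects the scaling $\lambda_{\rm opt}\propto(v/R)\ln(R/r)$ previously inferred from simulations. Beyond the critical eccentricity, the optimal rate stays bounded as $r\to0$. We also find the optimum for searchers that stick to the boundary, and the joint optimum of turning and switching among multiple subdomains.

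## 1. Introduction

Swimming bacteria and foraging insects travel in nearly straight runs separated by abrupt turns. When they look for a target they cannot sense from afar, the turning rate is one of the few quantities they control. Such motion is modeled by velocity-jump processes [1], and its efficiency is usually measured by the mean first passage time (MFPT) to the target [2].

Two versions of this problem are well understood. If runs are much shorter than the target, the motion is diffusive and narrow capture theory applies [3]. Recent work extends this reduction to biased velocity-jump processes, again for short runs [4, 5]. On a lattice, the MFPT of a persistent walk is known exactly and has a minimum in the persistence length [6]. Neither theory covers a continuous searcher whose runs are longer than the target.

Poll and Kilpatrick [7] studied such a searcher in a disk with a randomly scattering boundary. Using a Markov chain approximation, they found that rare turning lowers the MFPT slightly, and that a ballistic searcher finds off-center targets sooner. They also optimized the switching of a ballistic searcher between subdomains. For the same boundary rule and a centered target, Rupprecht, Bénichou and Voituriez [8] argued that an optimal turning rate exists. From simulations, they concluded that for $r\ll R$ the optimal run length is $(0.87\pm0.2)R/\ln(R/r)$ and the minimal MFPT is $(0.88\pm0.01)\,2R^2/(vr)$.

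Here we solve this optimization problem in the small-target limit. We prove a formula for the MFPT that holds for all turning rates, Eq. (21), and refine it for centered targets, Eq. (24). The optimal run length turns out to be of order $\sqrt{rR\ln(R/r)}$, and the limiting constant in the minimal MFPT is $\pi/4$ rather than $0.88$, Eq. (27). We then treat sticky boundaries and multiple subdomains. All results are derived with error bounds, and none relies on simulation.

## 2. Velocity-jump process model and its excursions

We rescale so that $R=v=1$. Dimensions are restored by $r\mapsto r/R$, $\lambda\mapsto\lambda R/v$ and $\mathcal T\mapsto v\mathcal T/R$. The domain $\Omega$ is the open unit disk, and the target is the disk of radius $r$ about $x_0=(\epsilon,0)$, where $0\le\epsilon<1$.

At rate $\lambda$, the searcher picks a uniformly random direction. On $\partial\Omega$, it picks a uniformly random inward direction. This is the rule $f={\rm unif}[-\pi,\pi]$ of [7] and the scattering rule analyzed in [8]. Let $T(z)$ be the MFPT from $z\in\partial\Omega$, and let $\mathcal T$ be its average over $z$, as in [7]. Let $\mathcal T_u$ be the MFPT from a uniform position outside the target with a uniform direction, as in [8].

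Throughout, $\epsilon$ is fixed and $r$ is below a threshold depending only on $\epsilon$. The positive constants $c,C$ and those implied by $O(\cdot)$ do not depend on $r$, $\lambda$ or the starting state.

An *excursion* is a path from $\partial\Omega$ back to $\partial\Omega$, with the target made transparent. The generator is $g\mapsto\mathbf v\cdot\nabla g+\lambda(\bar g-g)$, where the bar averages over directions. It sends $\lambda|x|^2/2+x\cdot\mathbf v$ to $1$. By optional stopping, the mean time to reach $\partial\Omega$ is
$$\tau(x,\mathbf v)=\tfrac\lambda2(1-|x|^2)-x\cdot\mathbf v+\mathbb E[x\cdot\mathbf v\text{ on arrival}].\tag{1}$$
The last term lies in $[0,1]$, so the mean duration $\ell$ of an excursion satisfies $2/\pi\le\ell\le2$.

Let $n_z(x)$ be the mean time per unit area that an excursion from $z$ spends at $x$, and let $n(|x|)$ be its average over $z$. We compare the mean of $n$ over the disk with its value at the target through
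$$\Phi(\epsilon,\lambda)=\frac{\ell}{\pi n(\epsilon)}.\tag{2}$$
At $\lambda=0$ we have $n_z=1/(\pi|x-z|)$ and $\ell=4/\pi$. Hence $\Phi(\epsilon,0)=2/K(\epsilon)$, where $K$ is the complete elliptic integral of the first kind with modulus $\epsilon$.

Excursions with rates $\lambda<\lambda'$ can be coupled to coincide except with probability at most $2(\lambda'-\lambda)$. With Eq. (1), this shows that $\ell$, the measure $n\,dx$, the hitting probabilities and the MFPTs are continuous in $\lambda\ge0$. We therefore derive our estimates for $\lambda>0$.

In the plane, successive turning points form a random walk $S_j$ with step density
$$k(x)=\frac{\lambda e^{-\lambda|x|}}{2\pi|x|},\qquad \hat k(\xi)=(1+|\xi|^2/\lambda^2)^{-1/2}.$$
This walk has explicit collision densities (see, e.g., [9]). In particular, $k*k=\lambda^2K_0(\lambda|x|)/2\pi$, which satisfies $(\lambda^2-\Delta)k*k=\lambda^2\delta$. Convolving with $G=-\ln|x|/2\pi$ gives $\lambda^2(G-k*k*G)=k*k$. Therefore the operator
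$$\mathcal Rf=f+k*f+\lambda^2G*(f+k*f)\tag{3}$$
satisfies $\mathcal Rf-k*\mathcal Rf=\mathcal R(f-k*f)=f$ for finite measures $f$ with exponential tails.

## 3. Occupation of a domain without a target

Start the walk at $S_0=z\in\partial\Omega$, and let $\sigma$ be the first $j\ge1$ with $S_j\notin\Omega$. With probability $1/2$ the first step points outward. Otherwise the walk traces an excursion, whose turning points have density $\lambda n_z$. Thus
$$\mu_z:=2\,\mathbb E\sum_{j<\sigma}\delta_{S_j}=2\delta_z+\lambda n_z\,dx,\qquad \mu_z-k*\mu_z=\zeta_z:=2\delta_z-2\,{\rm Law}(S_\sigma).\tag{4}$$
Inside $\Omega$, it follows that $\lambda n_z=k*\mu_z=\mathcal R\zeta_z$.

Fix a disk $B=\{|x|<\rho\}$ with $\rho<1$. Since $\zeta_z$ is supported outside $\Omega$, both $k*\zeta_z$ and its gradient are $O(\lambda e^{-c\lambda})$ on $B$. Set $e_z=\lambda^{-1}k*\zeta_z+\lambda G*(1_B\,k*\zeta_z)$. Then Eq. (3) gives
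$$n_z=h_z+e_z,\qquad \Delta h_z=0,\qquad |e_z|+|\nabla e_z|\le Ce^{-c\lambda}\quad\text{on }B.\tag{5}$$
In particular, $n$ is continuous. Radial harmonic functions on a disk are constant, so $n(\epsilon)=n(0)+O(e^{-c\lambda})$.

### 3.1. Accumulation toward the boundary

We show that $n$ increases with the radius at every turning rate. The method is to add a dimension and use planar topology, as is done for fractional Laplacians in [10, 11]. Let $\mu$ be the average of $\mu_z$ over $z$, and define for $y\ge0$
$$V(x,y)=e^{\lambda y}\int\frac{e^{-\lambda D}}{2\pi D}\,\mu(dx'),\qquad D=\sqrt{|x-x'|^2+y^2}.$$
This function is continuous with values in $(0,\infty]$. It is infinite exactly on the circle $\partial\Omega\times\{0\}$, and it tends to zero at infinity. For $y>0$ it solves $\Delta V=2\lambda\partial_yV$. The jump relation for single-layer potentials gives, at $y=0$,
$$V=n,\quad\partial_yV=0\quad(|x|<1),\qquad\qquad\partial_yV=\lambda V>0\quad(|x|>1).$$
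By the strong maximum principle and Hopf's lemma, $V$ has no local maximum off the circle. It can have a local minimum only where $y=0$ and $|x|>1$.

Suppose that $n(\rho_1)>b>n(\rho_2)$ with $\rho_1<\rho_2<1$. The component of $\{V>b\}$ containing a point of radius $\rho_1$ on $y=0$ is bounded. It therefore contains a maximum of $V$, and so it meets the circle. The component of $\{V<b\}$ containing a point of radius $\rho_2$ is either unbounded or contains a minimum. In both cases it reaches $y=0$ at some radius $\rho_3>1$.

Projecting by $(x,y)\mapsto(|x|,y)$ gives two disjoint paths in a quarter plane. One joins $\rho_1$ to $1$, and the other joins $\rho_2$ to $\rho_3$. Their endpoints interlace on the boundary, which contradicts the Jordan curve theorem. Hence $n$ is nondecreasing.

If $n=b$ on an interval, then $V-b$ and $\partial_yV$ vanish on an annulus. Extending $V-b$ by zero across this annulus gives a weak, hence analytic, solution. This would force $V\equiv b$. We conclude that
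$$n\text{ is strictly increasing on }[0,1).\tag{6}$$
At $\lambda=0$, this follows directly from $n=2K/\pi^2$.

### 3.2. Frequent turning

Let $\lambda\ge1$ and put $Z=\lambda(|S_\sigma|-1)$. Run lengths are memoryless, so $Z$ is stochastically dominated by a unit exponential variable. Wald's identity gives $\lambda^2(\mathbb E|S_\sigma|^2-1)=2\mathbb E\sigma=2+\lambda\ell$, so
$$\ell=2\,\mathbb EZ+(\mathbb EZ^2-2)/\lambda.\tag{7}$$

We use Newton's theorem in the form $\mathbb E\ln|x-Y|=\mathbb E\ln(|x|\vee|Y|)$ for isotropic $Y$, where $\vee$ denotes the maximum. It gives $k*G=G+O(e^{-\lambda}/\lambda)$ outside $\Omega$. Evaluating $\mathcal R\zeta_z$ at the origin then yields
$$\pi n(0)=2\lambda\,\mathbb E\ln|S_\sigma|+O(e^{-\lambda})=2\,\mathbb EZ-\mathbb EZ^2/\lambda+O(\lambda^{-2}).\tag{8}$$
The leading terms of Eqs. (7) and (8) agree exactly. To find $\Phi-1$, we thus need the moments of $Z$ only to leading order, and these come from a flat boundary.

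Measure lengths in units of $1/\lambda$. Put the origin at $z$, with the first axis along the outward normal $\mathbf e_1$. Let $\sigma_\infty$ be the first $j$ with $S_j^{(1)}>0$, and let $Z_\infty=S^{(1)}_{\sigma_\infty}$. For symmetric continuous steps, the Sparre Andersen and Pollaczek–Spitzer formulas [12, 13] state that
$$\Pr(\sigma_\infty>j)=\binom{2j}{j}4^{-j}\le\frac1{\sqrt{j+1}},\qquad 1-\mathbb Ee^{-sZ_\infty}=\exp\left[\frac s\pi\int_0^\infty\frac{\ln(1-\hat k(\xi))}{s^2+\xi^2}\,d\xi\right].$$
With $u=\sqrt{1+\xi^2}$, we have $1-\hat k=\xi^2/[u(u+1)]$. As $s\to0$, the exponential is therefore $(s/\sqrt2)(1-qs+o(s))$, where
$$q=\frac1\pi\int_0^\infty\ln\frac{u(u+1)}2\,\frac{d\xi}{\xi^2}=\frac1\pi\int_0^\infty\left[\frac1{u^2}+\frac1{u(u+1)}\right]d\xi=\frac12+\frac1\pi.$$
This is the planar Milne length found by d'Eon and Williams [14]. Hence $\mathbb EZ_\infty=1/\sqrt2$ and $\mathbb EZ_\infty^2=\sqrt2\,q$.

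To compare $Z$ with $Z_\infty$, note that the height above the circle satisfies
$$x_1\le|x+\lambda\mathbf e_1|-\lambda\le x_1+|x|^2/2\lambda.$$
Set $d=\lambda^{-1/3}$ and $m=\lceil\lambda^{2/3}\rceil$. Then $\sigma=\sigma_\infty$ and $|Z-Z_\infty|\le d$, unless one of three events occurs.

1. $\sigma_\infty>m$. This has probability $O(d)$.
2. $|S_j|^2>2\lambda d$ for some $j\le\min(m,\sigma_\infty)$. By Doob's inequality, this has probability at most $\mathbb E\min(m,\sigma_\infty)/(\lambda d)=O(d)$.
3. $S_j^{(1)}\in[-d,0]$ for some $1\le j\le m$ with $j<\sigma_\infty$.

For the third event, $S_1^{(1)}$ has density $K_0(|x|)/\pi$, so $j=1$ contributes $O(d\ln(2/d))$. For $i\ge2$, Fourier inversion bounds the density of $S_i^{(1)}$ by $C/\sqrt i$. Conditioning on the first $\lfloor j/2\rfloor-1$ steps, during which the walk must not have crossed, bounds the contribution of each $j\ge2$ by $Cd/j$.

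The three events thus have total probability $O(d\ln(2/d))$. By Hölder's inequality, the first two moments of $Z$ and $Z_\infty$ differ by $O(\lambda^{-1/4})$. Equations (5), (7) and (8) now give
$$\ell=\sqrt2+O(\lambda^{-1/4}),\qquad\Phi(\epsilon,\lambda)=1+\frac\kappa\lambda+O(\lambda^{-5/4}),\tag{9}$$
where
$$\kappa=\frac{\mathbb EZ_\infty^2-1}{\mathbb EZ_\infty}=1+\frac2\pi-\sqrt2=0.2224\ldots$$
The term $\kappa/\lambda$ is the excess fraction of time spent near the boundary.

### 3.3. Bounds for all turning rates

By symmetry and Eq. (6), $n_z(0)=n(0)\le\ell/\pi$. By Eq. (8), $n(0)\to\sqrt2/\pi$ as $\lambda\to\infty$. We apply Harnack's inequality and the gradient estimate to the nonnegative harmonic function $h_z+Ce^{-c\lambda}$. On each compact subset of $\Omega$, this gives
$$c\le n_z\le C,\qquad|\nabla n_z|\le C.\tag{10}$$
For bounded $\lambda$, the lower bound comes instead from the first run, which contributes at least $e^{-2\lambda}/2\pi$. It follows that $c\le\Phi\le C$ and that $\Phi$ is jointly continuous.

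Next let $\Pi(z,\cdot)$ be the law of the endpoint of an excursion from $z$. We claim that
$$\Pi(z,\cdot)\ge\frac c{1+\lambda}\,{\rm unif}(\partial\Omega).\tag{11}$$
For $\lambda\le1$, excursions without turns give this bound. For $\lambda>1$, decompose excursions at their last turn in $B=\{|x|<1/2\}$, and use $n_z\ge cn$ on $B$. This bounds $\Pi(z,\cdot)$ below by a rotation-invariant measure of mass $cp_B$, where $p_B$ is the probability of turning in $B$. The mean number of turns in $B$ is at least $c\lambda$. It is also at most $p_B(1+\lambda\sup\tau)\le Cp_B\lambda^2$. Thus $p_B\ge c/\lambda$, which proves Eq. (11).

Finally, Eq. (6) shows that $\Phi(\rho,\lambda)=1$ has a unique root $\rho_*(\lambda)\in(0,1)$. This root is continuous in $\lambda$, and it tends to $1$ as $\lambda\to\infty$ by Eq. (9). We define the *critical eccentricity*
$$\epsilon_c=\min_{\lambda\ge0}\rho_*(\lambda),\qquad0<\epsilon_c\le K^{-1}(2)\approx0.80.\tag{12}$$
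Continuity and Eq. (9) then give
$$\Phi(\epsilon,\lambda)-1\ge\frac c{1+\lambda}\quad\text{for all }\lambda\ge0,\text{ if }\epsilon<\epsilon_c.\tag{13}$$

## 4. Search with interior turning in single domains

We obtain the hitting probability by a standard device [15]: we divide the mean number of visits to the target by the mean number given at least one visit.

### 4.1. Repeated visits to the target

In this subsection, positions are measured from $x_0$. Let $w(x)$ be the probability that a run starting at $x$ enters the target, with $w=0$ inside the target. For $s=|x|>r$,
$$w(x)=\pi^{-1}\sin^{-1}(r/s)\,e^{-\lambda s+\theta\lambda r}\quad\text{for some }\theta\in[0,1].\tag{14}$$
Let $\nu$ be the law on states leaving the target under which the direction $\phi$ and the impact parameter $b\in(-r,r)$ are independent and uniform. Let $Y$ be the next turning point, reached after a time $t$. Since $dx\,d\phi=db\,dt\,d\phi$, the density of $Y$ is $w_0=\lambda w/2r$. By construction, $Y$ lies within distance $r$ of a variable with density $k$.

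The mean number of entries during an excursion from $z$ is $J_z=\int w\,d\mu_z$. Since $\lambda n_z=k*\mu_z$,
$$\frac{J_z}{2r}-n_z(x_0)=\frac1\lambda\int(w_0-k)\,d\mu_z.$$
Split the integral with a fixed Lipschitz cutoff that equals $1$ near the target and has compact support in $\Omega$. The inner part is $O(r)$, by the coupling of $Y$ and Eq. (10). On the outer part, Eq. (14) gives $|w_0-k|\le Cr\lambda e^{-c\lambda}$, while $\mu_z$ has mass at most $2+2\lambda$. Therefore
$$J_z=2r\,[n_z(x_0)+O(r)].\tag{15}$$

Now let $M(\eta)$ be the mean number of further entries before reaching $\partial\Omega$, for a searcher leaving the target in state $\eta$. Put $W=\mathcal Rw$, and let $Y'$ be $Y$ plus an independent step. Newton's theorem gives
$$W(x)=w(x)+k*w(x)-\frac{\lambda r}\pi\,\mathbb E\big[\ln(|x|\vee|Y|)+\ln(|x|\vee|Y'|)\big].\tag{16}$$
Since $W-k*W=w$, optional stopping gives the exact formula
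$$M(\eta)=\mathbb E_\eta W(S_1)-\mathbb E_\eta W(S_\sigma).$$

For $|x|\ge r$, we have $w\le r/2|x|$. Splitting the convolution at radius $|x|/2$ gives $k*w\le Cr/|x|$. Each logarithm in Eq. (16) exceeds $\ln|x|$ by at most $2/(\lambda|x|)$ on average. Thus
$$W(x)=-\frac{2\lambda r}\pi\ln|x|+O(r/|x|).\tag{17}$$
The overshoot of $\partial\Omega$ has mean at most $1/\lambda$. Hence $\mathbb EW(S_\sigma)=O((1+\lambda)r)$ in general, and $\mathbb EW(S_\sigma)=O(r)$ if $\epsilon=0$.

To estimate $\mathbb E_\eta W(S_1)$, measure lengths in units of $1/\lambda$, so that the target has radius $a=\lambda r$. This adds $(2a/\pi)\ln\lambda$ to the right side of Eq. (16). We have $a\vee t\le|S_1|\le a+t$, where $t$ is a unit exponential variable. Each logarithm therefore has mean $\ln(1+a)+O(1)$.

If $a\ge1$, the first two terms of Eq. (16) are at most $1\le a$. If $a\le1$, then $w\le Cak$, so $\mathbb E\,k*w(S_1)\le Ca\,\mathbb EK_0(t)=O(a)$. In that case we also have
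$$\mathbb E_\eta w(S_1)=\frac{1+O(a)}\pi\int_0^\infty e^{-2t}\left[\frac a{a+t}+O\!\left(\frac{a^2}{(a+t)^2}\right)\right]dt=\frac a\pi\ln\frac1a+O(a).$$
In both cases,
$$\mathbb E_\eta W(S_1)=\frac a\pi\ln\frac{\lambda^2}{a(1+a)}+O(a).$$
Using $\lambda\ln(1+1/\lambda)\le1$, we obtain, uniformly in $\eta$,
$$M(\eta)=\frac{\lambda rL}\pi+O((1+\lambda)r),\qquad L=\ln\frac{1+\lambda}{r(1+\lambda r)}\in\left[\ln\frac1r,\,2\ln\frac1r\right].\tag{18}$$

### 4.2. Targets at any eccentricity

Let $P_z$ be the probability that an excursion from $z$ hits the target, and let $P$ be its average over $z$. By the strong Markov property, $J_z=P_z(1+\mathbb EM)$, where the expectation is over the state of first exit from the target. Equations (10), (15) and (18) give
$$\frac\ell P=\Phi\left[\frac\pi{2r}+\frac{\lambda L}2\right]+O(1+\lambda),\qquad P_z\le CP,\qquad(1+\lambda)P\le\frac C{\ln(1/r)}.\tag{19}$$

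Successive excursions are dependent when $\epsilon>0$, and we now bound the effect of this dependence. Let $\Pi_1\le\Pi$ be the part of the endpoint law due to excursions that hit the target. Let $m(z)\le2$ be the mean time to reach either the target or the boundary. Conditioning on the first excursion gives
$$T=m+\Pi T-\Pi_1T.$$
The uniform law is invariant under $\Pi$. The average of $m$ is $\ell-P\tau_*$, where $\tau_*$ is an average of $\tau$ over states entering the target. Averaging over $z$ therefore yields
$$\ell/P=\tau_*+T_*,\tag{20}$$
where $T_*$ is a weighted average of $T(z)$. In particular, $\inf T\le\ell/P$.

Write ${\rm osc}\,T=\sup T-\inf T$. This is finite, since $\inf_zP_z>0$. By Eq. (11),
$$\frac c{1+\lambda}\,{\rm osc}\,T\le{\rm osc}(m-\Pi_1T)\le2+CP\,(\ell/P+{\rm osc}\,T).$$
For small $r$, the last bound in Eq. (19) lets us absorb the final term into the left side. Hence ${\rm osc}\,T=O(1+\lambda)$. Since also $\tau_*=O(1+\lambda)$, we conclude that **for all $\lambda\ge0$**
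$$\boxed{\ \mathcal T=\Phi(\epsilon,\lambda)\left[\frac\pi{2r}+\frac\lambda2\ln\frac{1+\lambda}{r(1+\lambda r)}\right]+O(1+\lambda).\ }\tag{21}$$

The same formula holds for $\mathcal T_u$. From a uniform start, the mean number of entries before reaching $\partial\Omega$ is $J_u=\mathbb EW(S_0)-\mathbb EW(S_\sigma)$, which is $O((1+\lambda)r)$ by Eq. (17). The probability $P_u$ of such an early hit is at most $J_u/(1+\inf M)$. Thus $P_u\mathcal T=O(1+\lambda)$, and so $\mathcal T_u=\mathcal T+O(1+\lambda)$.

The relative error in Eq. (21) tends to zero with $r$, uniformly in $\lambda$. At $\lambda=0$, the formula gives $\pi/[rK(\epsilon)]$. For $\lambda r\gg1$, it gives the diffusive result $\lambda\ln(1/r)$. By Eq. (6), $\Phi$ strictly decreases with $\epsilon$. The advantage of small off-center targets, observed in [7] for ballistic search, therefore holds at every fixed turning rate.

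### 4.3. Centered targets

For $\epsilon=0$ and $1\le\lambda\le1/r$, we can also compute the term of order $\lambda$. We first show that the first-exit law $\nu_1$ may be replaced by $\nu$.

Let $\nu_2$ be the normalized intensity of all exits from the target, and let $J=J_z$. Since $P\nu_1\le J\nu_2$, the total variation distance between $\nu_1$ and $\nu_2$ is at most $1-P/J=O(a\ln(1/r))$.

Runs entering from distance $s$ have impact parameter density proportional to $e^{O(a)}/\sqrt{s^2-b^2}$. This law is within $O(a+r^2/s^2)$ of uniform. By Eqs. (10), (14) and (15), the distance $s$ has density $O(\lambda)$ on $(r,1/2)$ among entries. A turn inside the target has probability at most $2a$. With rotation symmetry, these facts put $\nu_2$ within $O(a)$ of $\nu$.

By Eq. (18), ${\rm osc}\,M=O(a)$. Replacing $\nu_1$ by $\nu$ therefore changes $\mathbb EM$ by $O(a^2\ln(1/r))$.

Under $\nu$, the point $S_1$ has density $w_0$. We average each term of Eq. (16), again in units of $1/\lambda$, and write $\gamma_E$ for Euler's constant. The substitution $u=1/\sin\vartheta$ and two integrations by parts give
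$$\int_1^\infty\left(u\,[\sin^{-1}(1/u)]^2-\frac1u\right)du=\frac32-\frac{\pi^2}8.$$
Also, $\int_a^\infty e^{-2s}ds/s=-\ln2a-\gamma_E+O(a)$. Equation (14) then gives
$$\mathbb Ew(S_1)=\frac1{2a}\int w^2=\frac a\pi\left[-\ln2a-\gamma_E+\frac32-\frac{\pi^2}8+O\!\left(a\ln\frac2a\right)\right].$$
Next, we have $k*k*k=e^{-|x|}/2\pi$ and $|w_0-k|\le Ck\,[a+\min(1,a^2/s^2)]$. Hence
$$\mathbb E\,k*w(S_1)=2a\int w_0\,(k*w_0)=\frac a\pi\left[1+O\!\left(a\ln\frac2a\right)\right].$$

In the two logarithms, replace $S_1$ and $Y$ by the ordinary steps coupled to them. Each logarithm changes by at most $\ln(1+a/t)$, which has mean $O(a\ln(2/a))$. The first becomes the logarithm of the larger of two unit exponential variables, with mean $\ln2-\gamma_E$. By Newton's theorem, the second has mean $\int(k*k*k)\ln|x|\,dx=1-\gamma_E$. Adding all terms, including $(2a/\pi)\ln\lambda$, we find
$$\mathbb E_{\nu_1}M=\frac{\lambda r}\pi\left[\ln\frac\lambda{4r}+\gamma_E+\frac32-\frac{\pi^2}8\right]+O\!\left(r+\lambda^2r^2\ln\frac1r\right).\tag{22}$$

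For a centered target, $T(z)$ is constant. Equations (1) and (20) then give, for every $\lambda$,
$$\mathcal T=\ell/P-\tfrac\lambda2(1-r^2)+O(1).\tag{23}$$
Substituting Eqs. (9), (15) and (22), we obtain
$$\mathcal T=\frac\pi{2r}+F(\lambda)+O\!\left(\frac1{r\lambda^{5/4}}+(1+\lambda^2r)\ln\frac1r\right),\qquad F(\lambda)=\frac{\pi\kappa}{2r\lambda}+\frac\lambda2\ln\frac{A\lambda}r,\tag{24}$$
where $A=\frac14\exp(\gamma_E+\frac12-\frac{\pi^2}8)\approx0.214$.

For a uniform start, the mean of $\tau$ is $\lambda/4+O(1)$, and Eq. (17) gives $J_u=\lambda r/\pi+O(r)$. Since ${\rm osc}\,M=O(a)$, we have $P_u/P=(J_u/J)(1+O(a))$. Conditioning on whether the target or the boundary is reached first gives
$$\mathcal T_u=\mathcal T+\frac\lambda4-P_u\frac\ell P+O(1)=\mathcal T-\frac\lambda4+O(1+\lambda^2r).\tag{25}$$
Thus Eq. (24) holds for $\mathcal T_u$ with $A$ replaced by $Ae^{-1/2}$.

## 5. Optimal turning in single domains

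### 5.1. Scattering boundaries

The MFPT is continuous in $\lambda$ and diverges as $\lambda\to\infty$, so it has a global minimizer. Let $\lambda_{\rm opt}$ be any such minimizer.

First suppose $\epsilon<\epsilon_c$. By Eqs. (13) and (21), for all $\lambda\ge0$,
$$\mathcal T-\frac\pi{2r}\ge\frac c{r(1+\lambda)}+\frac\lambda4\ln\frac1r-C.\tag{26}$$
Write $\lambda=u/\sqrt{r\ln(1/r)}$. For $u$ in a compact subset of $(0,\infty)$, we have $L\sim\frac32\ln(1/r)$. Equations (9) and (21) then give, uniformly in $u$,
$$\mathcal T-\frac\pi{2r}=\sqrt{\frac{\ln(1/r)}r}\left[\frac{\pi\kappa}{2u}+\frac{3u}4+o(1)\right].$$
Comparing the value at $u=1$ with Eq. (26) confines every minimizer to one such compact set. The bracket has its unique minimum at $u^2=2\pi\kappa/3$. Therefore, for both $\mathcal T$ and $\mathcal T_u$, as $r\to0$,
$$\boxed{\ \lambda_{\rm opt}\sim\sqrt{\frac{2\pi\kappa}{3r\ln(1/r)}},\qquad\mathcal T_{\min}=\frac\pi{2r}+(1+o(1))\sqrt{\frac{3\pi\kappa\ln(1/r)}{2r}}.\ }\tag{27}$$
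Neither expression depends on $\epsilon$. For a centered target, the ballistic MFPT is asymptotic to $2/r$, so optimal turning saves a fraction $1-\pi/4\approx21\%$ in the limit.

Now suppose $\epsilon>\epsilon_c$. Then $\Phi(\epsilon,\lambda)<1$ for some finite $\lambda$, whereas $\Phi\to1$ as $\lambda\to\infty$. Equation (21) gives $\mathcal T\ge\pi\Phi/2r-C$ for all $\lambda$, and $r\mathcal T\to\pi\Phi/2$ for each fixed $\lambda$. Hence
$$\lambda_{\rm opt}=O(1),\qquad r\,\mathcal T_{\min}\to\frac\pi2\min_\lambda\Phi(\epsilon,\lambda)<\frac\pi2.\tag{28}$$
For these targets, the searcher does best by exploiting its accumulation near the boundary.

For centered targets, Eq. (24) also captures the slowly decaying logarithmic corrections to Eq. (27). The function $F$ is strictly convex, and its minimizer $\Lambda$ solves $\Lambda^2\ln(eA\Lambda/r)=\pi\kappa/r$. That is,
$$\Lambda=\sqrt{\frac{2\pi\kappa}{r\omega}},\qquad F(\Lambda)=\frac\Lambda2(\omega-1),\qquad\text{where }\omega e^\omega=\frac{2\pi\kappa e^2A^2}{r^3}.\tag{29}$$
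On the compact range of $u$, the error in Eq. (24) is $O(\Lambda^{-1/4}F(\Lambda))$, while $F''\ge cF(\Lambda)/\Lambda^2$. It follows that
$$\lambda_{\rm opt}=\Lambda\,[1+O(\Lambda^{-1/8})],\qquad\mathcal T_{\min}=\frac\pi{2r}+F(\Lambda)\,[1+O(\Lambda^{-1/4})].\tag{30}$$

The two quantities fitted in [8] are $\ln(1/r)/\lambda_{\rm opt}$ and $r\mathcal T_{\min}/2$. By Eq. (27), their limits are $0$ and $\pi/4$. Equation (29) suggests why the fits gave $0.87$ and $0.88$ instead. For a uniform start, and ignoring the remainders, it gives the pair $(1.22,\,0.87)$ at $r=10^{-2}$ and $(0.74,\,0.82)$ at $r=10^{-3}$.

### 5.2. Sticky boundaries

Under the "stubborn" rule of [8], the searcher stays on the boundary until a turn points inward. Each collision then adds a pause of mean $2/\lambda$, and the departure direction is still uniform.

Take a centered target. Pauses only increase the MFPT, so Eq. (26) remains valid. On compact ranges of $u$, the mean number of pauses is $P^{-1}(1+O(\lambda r))$ for either initial condition. By Eqs. (9) and (19), they add a time
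$$\frac{\pi\sqrt2}{2r\lambda}\,[1+O(\lambda^{-1/4})].$$
Thus Eqs. (27), (29) and (30) hold with $\kappa$ replaced by $\kappa+\sqrt2=1+2/\pi$. The logarithmic scaling proposed in [8] for this rule also fails as $r\to0$.

## 6. Search with turning in multiple subdomains

Following [7], consider $N\ge2$ unit disks, one of which holds a centered target. The searcher starts on the boundary of a random disk. After each excursion, with probability $\beta$, it moves to one of the other disks chosen uniformly. Each transit takes a mean time $\langle T\rangle>0$. In this section, constants may depend on $N$ and $\langle T\rangle$.

The counting argument of [7] carries over to $\lambda>0$. On average, the searcher makes $1/P-1$ unsuccessful excursions in the target disk. Each departure from that disk leads on average to $N$ transits and $N-1$ visits to empty disks, and each visit has mean duration $\ell/\beta$. With probability $(N-1)/N$, the search starts in an empty disk, which adds on average $N-1$ visits and $N-1$ transits. With $Q=\ell(1/P-1)$, the MFPT is exactly
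$$\mathcal T_N=\mathcal T+(N-1)Q+\frac{N\beta\langle T\rangle Q}\ell+\frac{(N-1)^2}N\left(\frac\ell\beta+\langle T\rangle\right).\tag{31}$$

By Eqs. (23) and (26), $Q=\mathcal T+\frac\lambda2(1-r^2)+O(1)\ge\pi/2r$ for small $r$. The minimum over $\beta$ therefore occurs at $\beta=(N-1)\ell/(N\sqrt{\langle T\rangle Q})<1$, and it equals
$$\mathcal T+(N-1)Q+2(N-1)\sqrt{\langle T\rangle Q}+O(1).$$
The square-root term is always at least $(N-1)\sqrt{2\pi\langle T\rangle/r}$. On compact ranges of $u$, it exceeds this value by only $O(\sqrt{\ln(1/r)})$.

The argument of Section 5.1 now applies with $A$ replaced by $Ae^{1-1/N}$. The joint optimum has $\lambda_{\rm opt}=\Lambda[1+O(\Lambda^{-1/8})]$ and
$$\beta_{\min}\sim\frac{2(N-1)}N\sqrt{\frac r{\pi\langle T\rangle}},\qquad\min\mathcal T_N=\frac{N\pi}{2r}+(N-1)\sqrt{\frac{2\pi\langle T\rangle}r}+NF(\Lambda)\,[1+O(\Lambda^{-1/4})].\tag{32}$$
The law $\beta_{\min}\propto1/\sqrt{\langle T\rangle}$ of [7] thus survives optimization over turning. Its prefactor grows by $\sqrt{\pi/2}$, and the minimal MFPT falls by the factor $\pi/4$.

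## 7. Discussion

We have derived the MFPT of a velocity-jump searcher in a disk for all turning rates, and found its global minimum for small targets. For targets inside the critical eccentricity, the optimum balances two costs. Long runs keep the searcher near the boundary for an excess fraction $\kappa/\lambda$ of its time. Short runs make it revisit the same places, at a relative cost $\lambda rL/\pi$. These costs balance when the run length is much larger than the target and much smaller than the domain. Neither an expansion about ballistic motion [7, 8] nor the diffusion approximation [4, 5] reaches that regime.

The first cost depends on the boundary rule. Under cosine reflection, the occupation density is uniform at every turning rate [16], so this cost is absent. We have not treated specular reflection or three dimensions, and our results do not address the claims of [8] in those cases. We have also only bounded $\epsilon_c$, and the borderline case $\epsilon=\epsilon_c$ remains open. A proof that $\rho_*(\lambda)$ increases with $\lambda$ would give $\epsilon_c=K^{-1}(2)$.
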